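\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\set}[1]{\underline{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\widetilde}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Repart}{\operatorname{Re}}
\newcommand{\pv}{\mathrm{p.v.}}

\begin{document}

\title[The best constant in Bobkov's de Finetti inequality]{The best constant in Bobkov's approximate de~Finetti representation and sharp approximation of permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobkov's approximate de~Finetti representation rests on the following fact. If the entries of a complex $N\times n$ matrix lie in the unit disc, then its normalized permanent differs from the product of its column means by at most $Cn/N$. Bobkov obtained $C=16$, and Roos lowered this to $3.57$ and later to $2$. We prove that the best constant is $1+\ee^{-2}=1.1353\ldots$. We determine the largest possible error exactly for $n\geq\frac45N+1$ and asymptotically for $n/N\to0$. For columns bounded only in quadratic mean, we determine it for all $n$ and $N$. We also show that Roos' higher order bounds hold with a constant independent of the order, and we find the exact power of $n/N$ at each order.
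\end{abstract}

\maketitle

\section{Introduction}

By de~Finetti's theorem, an infinite exchangeable sequence with values in a standard Borel space is a mixture of i.i.d.\ sequences. For finite exchangeable families this holds only approximately. The present paper is concerned with the exact size of the error.

Throughout, $2\leq n\leq N$ are integers and $\set{N}=\{1,\dots,N\}$. Let $Y_N=(X_1,\dots,X_N)$ be an exchangeable family of random variables with values in an arbitrary measurable space $(S,\mathcal S)$. Write $P^{Y_n}$ for the distribution of $(X_1,\dots,X_n)$ and put
\[
\eta=\frac1N\sum_{j=1}^N\delta_{X_j},\qquad Q_1=\EE\,\eta^{\otimes n}.
\]
Diaconis and Freedman \cite{DF80} bounded the total variation distance between $P^{Y_n}$ and $Q_1$ by $\frac{n(n-1)}{2N}$, and in general this order cannot be improved. Bobkov \cite{bob05} discovered that product test functions behave much better. Let $\mathcal F_n$ consist of all $f=f_1\otimes\dots\otimes f_n$ with measurable $f_k:S\to\CC$, $|f_k|\leq1$, and set
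\[
d(R,R')=\sup_{f\in\mathcal F_n}\Big|\int f\,\dd(R-R')\Big|.
\]
He proved that $d(P^{Y_n},Q_1)\leq Cn/N$ with an absolute constant $C$.

This is really a statement about permanents. For $Z=(z_{j,k})\in\CC^{N\times n}$, let $\Per(Z)$ be the sum of $\prod_{k=1}^nz_{j_k,k}$ over all $n$-tuples of distinct indices $j_1,\dots,j_n\in\set N$. Put
\[
p(Z)=\frac{(N-n)!}{N!}\Per(Z),\qquad
\wt z_k=\frac1N\sum_{j=1}^Nz_{j,k},\qquad
q(Z)=\prod_{k=1}^n\wt z_k,
\]
and
\[
\Delta(n,N)=\max\{|p(Z)-q(Z)|:\ |z_{j,k}|\leq1\text{ for all }j,k\}.
\]
As recalled at the end of the paper, $\Delta(n,N)$ is also the largest possible value of $d(P^{Y_n},Q_1)$.
\medskip

\noindent\textbf{Theorem A.} (Bobkov \cite{bob05}, Roos \cite{roo15,roo16})
\textit{There is an absolute constant $C$ such that}
\begin{equation}\label{eq:A}
\Delta(n,N)\leq C\,\frac nN.
\end{equation}

The value in \cite{bob05} is $C=16$. Roos obtained $C=3.57$ in \cite{roo15}, and his later bounds in \cite{roo16} give $C=2$, which is the smallest value we know of in the literature. For $n<N$ he also showed in \cite[Theorem 1.1]{roo15} that
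\begin{equation}\label{eq:old}
\begin{split}
d(P^{Y_n},Q_1)&\leq\frac nN+2.12\,\frac{(n/N)^{3/2}}{(1-n/N)^{3/4}},\\
d(P^{Y_n},Q_2)&\leq\sqrt3\Big(\frac nN\Big)^{3/2}+2.27\,\frac{(n/N)^2}{(1-n/N)^{3/4}}.
\end{split}
\end{equation}
Here $Q_2$ is the signed measure
\[
Q_2=Q_1-\frac1{N(N-1)}\sum_{1\leq k<l\leq n}\sum_{j=1}^N\EE\,\eta_{j,k,l},
\]
where $\eta_{j,k,l}$ arises from $\eta^{\otimes n}$ on replacing its $k$th and $l$th factors by $\delta_{X_j}-\eta$.

Our main result gives the best constant in \eqref{eq:A} and improves both bounds in \eqref{eq:old} for all $n$ and $N$. We use the abbreviations
\[
\tau=\frac{n-1}{N-1},\qquad D=\frac{2n}N-1+\Big(1-\frac2N\Big)^n.
\]

\begin{theorem}\label{th:main}
For $2\leq n\leq N$ and every exchangeable family $Y_N$,
\begin{align}
d(P^{Y_n},Q_1)&\leq\max\{\tau,D\}\leq(1+\ee^{-2})\frac nN,\label{eq:main1}\\
d(P^{Y_n},Q_2)&\leq3.68\Big(\frac nN\Big)^2.\label{eq:main2}
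\end{align}
The bound $\max\{\tau,D\}$ is attained if $n=2$ or $D\geq\tau$, and the latter holds whenever $n\geq\frac45N+1$. The constant $1+\ee^{-2}$ in \eqref{eq:main1} and the exponent $2$ in \eqref{eq:main2} are best possible.
\end{theorem}

For $D\geq\tau$, the worst case is sampling without replacement from an urn with one ball marked $-1$ and $N-1$ balls marked $1$. For $n\geq3$ and $D<\tau$ we do not determine $\Delta(n,N)$ exactly. However, Corollary~\ref{cor:small} gives its asymptotic value as $n/N\to0$. Moreover, Theorem~\ref{th:L2} solves the extremal problem for all $n$ and $N$ if the bound on the entries is relaxed to a bound on the quadratic means of the columns.

Section~\ref{sec:first} treats the first order approximation. Section~\ref{sec:higher} treats the higher order approximants of \cite{roo15}, for which we obtain a constant independent of the order and the exact power of $n/N$.

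\section{Approximation of permanents}\label{sec:first}

For a vector $z\in\CC^M$ and $\theta>0$, we write
\[
\wt z=\frac1M\sum_{j=1}^Mz_j,\qquad
\sigma^2(z)=\frac1M\sum_{j=1}^M|z_j-\wt z|^2,\qquad
\|z\|_{(\theta)}^2=|\wt z|^2+\theta\sigma^2(z).
\]
Each $\|\cdot\|_{(\theta)}$ is a Hilbert norm, and $\|z\|:=\|z\|_{(1)}$ is the quadratic mean of the $|z_j|$. We use the convention $0^0=1$.

For $Z\in\CC^{N\times n}$ with columns $z^{(1)},\dots,z^{(n)}$, let
\[
a_{j,k}=z_{j,k}-\wt z_k,\quad \sigma_k=\sigma(z^{(k)}),\quad
\alpha=\frac1n\sum_{k=1}^n\sigma_k^2,\quad
\beta=\frac1n\sum_{k=1}^n|\wt z_k|^2.
\]
For $t\in\CC$ let $Z_t=(\wt z_k+ta_{j,k})$, and for $K\subseteq\set n$ let $A_K=(a_{j,k})_{j\in\set N,k\in K}$. Expanding in each column gives
\begin{equation}\label{eq:G}
p(Z_t)=\sum_{m=0}^nG_m(Z)t^m,\qquad
G_m(Z)=\frac{(N-m)!}{N!}\sum_{|K|=m}\Per(A_K)\prod_{k\notin K}\wt z_k.
\end{equation}
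In particular, $G_0=q$ and $G_1=0$. The sums $H_\ell=\sum_{m=0}^\ell G_m$ are the approximants of \cite{roo15}. All of $p$, $q$ and $H_\ell$ are symmetric $n$-linear forms in the columns. If all $|z_{j,k}|\leq1$, then $\alpha\leq1-\beta$, and so the parameter
\[
\gamma=\frac{n\alpha}N\min\Big\{n,\frac1{1-\beta}\Big\}
\]
of \cite{roo15} is at most $n/N$. If $\alpha=0$, we read $\gamma$ and $\alpha/(1-\beta)$ as $0$.

We need several lemmas. The first is the theorem of Banach \cite{ban38} in the complex form due to H\"ormander \cite[Theorem 4]{hoe54}. Its use in the present problem goes back to \cite{roo15}.

\begin{lemma}\label{la:banach}
Let $g$ be a symmetric $n$-linear form on a finite-dimensional complex Hilbert space. If $|g(x,\dots,x)|\leq c$ for all unit vectors $x$, then $|g(x_1,\dots,x_n)|\leq c\prod_{k=1}^n\|x_k\|$ for all $x_1,\dots,x_n$.
\end{lemma}

The second lemma reduces $N$ variables to $n$ by differentiating a polynomial. This device was used by Tao \cite{tao23}. Its combination with Schoenberg's inequality appears, for centered vectors, in Han and Niles-Weed \cite{HN24,HN26}.

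\begin{lemma}\label{la:schoenberg}
Suppose that every column of $Z$ equals $z\in\CC^N$. Then there is a $w\in\CC^n$ with $\wt w=\wt z$, $\sigma^2(w)\leq\tau\sigma^2(z)$ and
\[
p(Z_t)=\prod_{j=1}^n\big(\wt w+t(w_j-\wt w)\big)\qquad(t\in\CC).
\]
\end{lemma}

\begin{proof}
Let $a_j=z_j-\wt z$, and let $b_1,\dots,b_n$ be the zeros of the $(N-n)$th derivative of $\prod_{j=1}^N(x-a_j)$. The elementary symmetric polynomials satisfy $e_m(b)/\binom nm=e_m(a)/\binom Nm$ for $m\leq n$. Hence $\sum_jb_j=0$ and $G_m(Z)=\wt z^{\,n-m}e_m(b)$. This gives the product formula with $w_j=\wt z+b_j$.

Schoenberg's inequality, proved by Malamud \cite{mal05} and Pereira \cite{per03}, states the following. If the zeros $x_j$ of a polynomial of degree $M\geq2$ have sum zero, then its critical points $y_j$ satisfy $\sum|y_j|^2\leq\frac{M-2}M\sum|x_j|^2$. Thus differentiation multiplies the variance of the zeros by at most $\frac{M-2}{M-1}$. The product of these factors over $n<M\leq N$ is $\tau$.
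\end{proof}

The next lemma is the heart of the argument. For real centered vectors, Lagrange multipliers were applied to a related problem in \cite{HN24}.

\begin{lemma}\label{la:extremal}
Let $\mu\geq0$ and $F(w)=w_1\cdots w_n-\mu\wt w^{\,n}$ for $w\in\CC^n$. Let $\Lambda$ be the maximum of $|F|$ on the sphere $\|w\|_{(1/\tau)}=1$.
\begin{itemize}
\item[(a)] The maximum is attained at a point with $w_2=\dots=w_n$.
\item[(b)] If $1-\tau\leq\mu\leq1$ and $\mu(1-2/N)^{n-1}\leq1-\tau$, then $\Lambda\leq\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be a maximizer, $b=\wt w$ and $F=F(w)$. Clearly $F\neq0$. The function $\log|F(\cdot)|^2-n\log\|\cdot\|_{(1/\tau)}^2$ is stationary at $w$. Applying $\partial/\partial w_j$, we get
\begin{equation}\label{eq:lag}
\prod_{i\neq j}w_i-\mu b^{n-1}=F\cdot\Big(\overline b+\frac{\overline{w_j}-\overline b}\tau\Big)\qquad(j\in\set n).
\end{equation}
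Put $\Pi_{j,k}=\prod_{i\neq j,k}w_i$ for $j\neq k$. Subtracting two of these equations gives
\begin{equation}\label{eq:pair}
\tau(w_k-w_j)\Pi_{j,k}=F\cdot(\overline{w_j}-\overline{w_k}).
\end{equation}
If $w_j=w_k$, replace these two coordinates by $w_j\pm\varepsilon$ with $\varepsilon\in\CC$. This changes $F$ to $F-\varepsilon^2\Pi_{j,k}$ and the squared norm to $1+2|\varepsilon|^2/(n\tau)$. Choosing the argument of $\varepsilon$ suitably, we find
\[
\Lambda+|\varepsilon|^2|\Pi_{j,k}|\leq\Lambda\Big(1+\frac{2|\varepsilon|^2}{n\tau}\Big)^{n/2}.
\]
Letting $\varepsilon\to0$ and using \eqref{eq:pair}, we conclude that
\begin{equation}\label{eq:key}
\tau|\Pi_{j,k}|\leq\Lambda\quad\text{for all }j\neq k,\text{ with equality if }w_j\neq w_k.
\end{equation}

(a) We may assume that $n\geq3$, that $|w_1|\leq\dots\leq|w_n|$, and that the $w_j$ are not all equal.

Suppose first that $|w_1|<|w_n|$. By \eqref{eq:key}, $\Pi_{1,n}\neq0$ and $|\Pi_{1,2}|\leq|\Pi_{1,n}|$. Hence $|w_2|=\dots=|w_n|$. For $2\leq j<k$ we then have $|\Pi_{j,k}|<|\Pi_{1,n}|$, and \eqref{eq:key} forces $w_j=w_k$.

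Now suppose that all $|w_j|$ equal $y>0$. Multiplying \eqref{eq:lag} by $w_j$ shows that
\[
w_j\big(\mu b^{n-1}-F\,\overline b\,(1/\tau-1)\big)
\]
does not depend on $j$. So the bracket vanishes, and $\mu b^n$ is a nonnegative multiple of $F$. Therefore $y^n=|F+\mu b^n|=\Lambda+\mu|b|^n$. A vector whose coordinates have modulus $y'$ and whose mean has modulus $\lambda y'$ has squared norm $y'^2(\lambda^2+(1-\lambda^2)/\tau)$. This expression is nonincreasing in $\lambda\in[0,1]$.

If $|b|/y\geq1-2/n$, choose $\theta\in\RR$ such that the mean of $w'=y(\ee^{\ii\theta},1,\dots,1)$ has modulus $|b|$. Then $w'$ lies on the sphere, and $|F(w')|\geq y^n-\mu|b|^n=\Lambda$. If $|b|/y<1-2/n$, then $w'=y'(-1,1,\dots,1)$ lies on the sphere for some $y'\geq y$, and $|F(w')|\geq y'^n\geq\Lambda$. In both cases $w'$ is a maximizer of the required form.

(b) Take a maximizer $w=(x,y,\dots,y)$. After a rotation, $y\geq0$. If $x=y$, then $\Lambda=1-\mu\leq\tau$. Otherwise $\Lambda=\tau y^{n-2}$ by \eqref{eq:key}, so it suffices to rule out $y>1$.

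Assume that $y>1$, and write $x=y(1-nu/N)$ with $u\neq0$. Then
\[
b=y\Big(1-\frac uN\Big),\qquad b+\frac{x-b}\tau=y(1-u),\qquad
1=\|w\|_{(1/\tau)}^2=y^2\Big(1+\frac{|u|^2-2\Repart u}N\Big).
\]
Hence $|u|^2<2\Repart u$, that is, $|u-1|<1$. By \eqref{eq:pair}, $F=-\tau y^{n-2}u/\overline u$. So \eqref{eq:lag} with $j=1$ becomes
\begin{equation}\label{eq:u}
\mu\Big(1-\frac uN\Big)^{n-1}=1+\tau\Big(\frac u{\overline u}-u\Big)
=1-\tau+\tau u\,\frac{2\Repart u-|u|^2}{|u|^2}.
\end{equation}

Suppose that $\operatorname{Im}u>0$. Then the right-hand side has positive imaginary part. The point $1-u/N$ lies in the lower half of the disc with center $1-1/N$ and radius $1/N$. Its argument is therefore negative, of modulus at most $\arcsin\frac1{N-1}\leq\frac\pi{2(N-1)}$. Thus the left-hand side of \eqref{eq:u} has nonpositive imaginary part, a contradiction. The case $\operatorname{Im}u<0$ is symmetric.

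It follows that $u\in(0,2)$ and that $u$ is a zero of $\mu(1-u/N)^{n-1}-1-\tau(1-u)$. But this function is convex on $[0,2]$, negative at $0$ and nonpositive at $2$. So it has no zero in $(0,2)$.
\end{proof}

Lemmas~\ref{la:banach} and~\ref{la:schoenberg} show that, with $\Lambda$ as in Lemma~\ref{la:extremal},
\begin{equation}\label{eq:transfer}
|p(Z)-\mu q(Z)|\leq\Lambda\prod_{k=1}^n\|z^{(k)}\|\qquad\text{for all }Z\in\CC^{N\times n}.
\end{equation}
Indeed, the vector $w$ of Lemma~\ref{la:schoenberg} satisfies $\|w\|_{(1/\tau)}\leq\|z\|$. For $n=N$ and $\mu=0$, \eqref{eq:transfer} is the Hadamard type inequality of Carlen, Lieb and Loss \cite{CLL06}. The case $\mu=1$ leads to our first result.

\begin{theorem}\label{th:L2}
For $2\leq n\leq N$, the smallest constant $B(n,N)$ such that
\[
|p(Z)-q(Z)|\leq B(n,N)\prod_{k=1}^n\Big(\frac1N\sum_{j=1}^N|z_{j,k}|^2\Big)^{1/2}
\]
for all $Z\in\CC^{N\times n}$ is
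\[
B(n,N)=\sup_{x>0}\ \big(1+(N-1)x^2\big)^{-n/2}\sum_{m=2}^n(m-1)\binom nmx^m.
\]
\end{theorem}

\begin{proof}
Take $\mu=1$. By Lemma~\ref{la:extremal}(a), continuity and homogeneity, $\Lambda$ is the supremum of $|F(w)|/\|w\|_{(1/\tau)}^n$ over the vectors $w=(1-(n-1)x,1+x,\dots,1+x)$ with $x\in\CC$. For these,
\[
\|w\|_{(1/\tau)}^2=1+(N-1)|x|^2,\qquad
-F(w)=\sum_{m=2}^n(m-1)\binom nmx^m.
\]
The coefficients are positive, so we may take $x>0$. The upper bound now follows from \eqref{eq:transfer}.

Conversely, let every column of $Z$ be $z=(1-(N-1)x,1+x,\dots,1+x)\in\CC^N$. Then $\|z\|^2=1+(N-1)x^2$, $q(Z)=1$ and $p(Z)=(1-(n-1)x)(1+x)^{n-1}$. So the same ratio occurs.
\end{proof}

When the column means are close to the unit circle, we must use the bound on the individual entries. The following estimate is not new in substance, since it also follows from the identities in \cite{roo16}. We include a short proof. It uses the inequality
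\begin{equation}\label{eq:maclaurin}
\sum_{|K|=m}\prod_{k\in K}|x_k|\prod_{k\notin K}|y_k|\leq\binom nm\|x\|^m\|y\|^{n-m}\qquad(x,y\in\CC^n),
\end{equation}
a consequence of the inequalities of Cauchy and Maclaurin \cite[Lemma 2.4]{roo15}.

\begin{lemma}\label{la:interp}
If all $|z_{j,k}|\leq1$ and $\rho=\sqrt\beta<1$, then
\[
|p(Z)-q(Z)|\leq\frac{n(n-1)\alpha}{N-1}\int_0^1t\big(t+(1-t)\rho\big)^{n-2}\dd t
=\frac\alpha{N-1}\sum_{j=1}^{n-1}\frac{1-\rho^j}{1-\rho}.
\]
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformly distributed permutation of $\set N$ and $\xi_k=\wt z_k+ta_{\pi(k),k}$. Then $p(Z_t)=\EE\prod_k\xi_k$. With $d_{k,l}=z_{\pi(k),k}-z_{\pi(l),k}$, we have $a_{\pi(k),k}=\frac1N\sum_{l=1}^Nd_{k,l}$. Exchanging $\pi(k)$ and $\pi(l)$ reverses the sign of $d_{k,l}$. It leaves $\prod_{r\neq k}\xi_r$ unchanged if $l>n$, and it turns $\xi_l$ into $\xi_l-td_{l,k}$ if $l\leq n$. Averaging over this exchange gives
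\[
\frac{\dd}{\dd t}p(Z_t)=\frac t{2N}\sum_{k,l\in\set n,\ k\neq l}\EE\Big(d_{k,l}d_{l,k}\prod_{r\neq k,l}\xi_r\Big).
\]
For $t\in[0,1]$ we have $|\xi_r|\leq y_r:=t+(1-t)|\wt z_r|$, and $\|y\|\leq t+(1-t)\rho$ by the triangle inequality. Moreover, $\EE|d_{k,l}|^2=\frac{2N}{N-1}\sigma_k^2$. So Cauchy's inequality and \eqref{eq:maclaurin} yield
\[
\Big|\frac{\dd}{\dd t}p(Z_t)\Big|\leq\frac t{N-1}\sum_{k\neq l}\sigma_k\sigma_l\prod_{r\neq k,l}y_r
\leq\frac{n(n-1)\alpha}{N-1}\,t\big(t+(1-t)\rho\big)^{n-2}.
\]
Integrating over $[0,1]$ proves the inequality. The integral is evaluated by parts.
\end{proof}

We can now prove the sharp form of Theorem A.

\begin{theorem}\label{th:first}
If $2\leq n\leq N$ and all $|z_{j,k}|\leq1$, then
\begin{equation}\label{eq:first}
|p(Z)-q(Z)|\leq\frac\alpha{1-\beta}\max\{\tau,D\}.
\end{equation}
Hence $\Delta(n,N)\leq\max\{\tau,D\}$, and equality holds if $n=2$ or $D\geq\tau$. Furthermore,
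\begin{equation}\label{eq:gamma}
|p(Z)-q(Z)|\leq(1+\ee^{-2})\gamma\leq(1+\ee^{-2})\frac nN,
\end{equation}
and in neither bound can $1+\ee^{-2}$ be replaced by a smaller absolute constant.
\end{theorem}

\begin{proof}
If $\alpha=0$, then $p(Z)=q(Z)$. So let $\alpha>0$, and put $\rho=\sqrt\beta<1$ and $\rho_0=1-2/N$.

Suppose first that $\rho\geq\rho_0$. By Lemma~\ref{la:interp},
\[
|p(Z)-q(Z)|\leq\frac\alpha{1-\beta}\,h(\rho),\qquad
h(\rho)=\frac1{N-1}\sum_{j=1}^{n-1}(1+\rho)(1-\rho^j).
\]
For $j<N$ we have $\rho_0\geq\frac{j-1}{j+1}$. So on $[\rho_0,1]$ the derivative of the $j$th summand satisfies
\[
1-j\rho^{j-1}-(j+1)\rho^j\leq1-(2j-1)\Big(\frac{j-1}{j+1}\Big)^{j-1}\leq0.
\]
Indeed, the subtracted term equals $1,1,\frac54,\frac{189}{125}$ for $j=1,2,3,4$, and it exceeds $9\ee^{-2}$ for $j\geq5$. Therefore $h(\rho)\leq h(\rho_0)=D$.

Now let $\rho<\rho_0$. Let $\mu$ be the largest number in $[0,1]$ with $\mu\rho_0^{n-1}\leq1-\tau$. Then $\mu\geq1-\tau$. Put $t_0=((1-\beta)/\alpha)^{1/2}\geq1$. For $|t|\leq t_0$, the product of the norms of the columns of $Z_t$ is at most $(\beta+|t|^2\alpha)^{n/2}\leq1$. Also $q(Z_t)=q(Z)$ and $|q(Z)|\leq\rho^n$. Thus \eqref{eq:transfer} and Lemma~\ref{la:extremal}(b) give
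\[
|p(Z_t)-q(Z)|\leq\tau+(1-\mu)\rho_0^n\qquad(|t|\leq t_0).
\]
If $\mu=1$, the right-hand side is $\tau$. If $\mu<1$, it equals
\begin{equation}\label{eq:Dtau}
\tau+\rho_0\big(\rho_0^{n-1}-(1-\tau)\big)=D.
\end{equation}
By \eqref{eq:G}, the polynomial $p(Z_t)-q(Z)$ vanishes to order at least two at $t=0$. Schwarz's lemma therefore gains a factor $t_0^{-2}$ at $t=1$, which proves \eqref{eq:first}.

If every column of $Z$ is $(-1,1,\dots,1)$, then $p(Z)=1-2n/N$ and $q(Z)=\rho_0^n$. Hence $\Delta(n,N)\geq D$. If $n=2$ and $z_{j,1}=\overline{z_{j,2}}=\ee^{2\pi\ii j/N}$, then $p(Z)=-\tau$ and $q(Z)=0$. This settles the stated cases of equality.

Finally, $\tau\leq n/N$ and, by convexity,
\[
D\leq\frac{2n}N-1+\ee^{-2n/N}\leq(1+\ee^{-2})\frac nN.
\]
Lemma~\ref{la:interp} also gives $|p(Z)-q(Z)|\leq\frac12n\tau\alpha\leq n^2\alpha/N$. Together with \eqref{eq:first}, this proves \eqref{eq:gamma}. The constant is optimal because
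\[
\Delta(N,N)=1+(1-2/N)^N\longrightarrow1+\ee^{-2}\qquad(N\to\infty).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:range}
By the identity \eqref{eq:Dtau}, $D\geq\tau$ holds if $(1-2/N)^{n-1}\geq1-\tau$. This is clear for $n=N$. If $\frac45N+1\leq n<N$, then $N\geq10$ and $\tau>\frac45$, and by monotonicity
\[
(N-1)\log\frac N{N-2}\leq9\log\frac54<\frac54\log5\leq\frac1\tau\log\frac1{1-\tau}.
\]
This is again the required inequality. For large $N$, the threshold for $n/N$ approaches the positive root $0.7968\ldots$ of $1-x=\ee^{-2x}$.
\end{remark}

\begin{remark}
If all entries lie in $[0,1]$, then $\sigma_k^2\leq\wt z_k(1-\wt z_k)\leq\frac12(1-\wt z_k^{\,2})$. So \eqref{eq:first} gives the bound $\frac12\max\{\tau,D\}$. The same bound therefore holds for $|P^{Y_n}(A)-Q_1(A)|$ when $A$ is a measurable product set.
\end{remark}

\section{Higher order approximation}\label{sec:higher}

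Let $\kappa_\ell$ be the smallest constant such that
\[
|p(Z)-H_\ell(Z)|\leq\kappa_\ell\,\gamma^{(\ell+1)/2}
\]
whenever $\ell\leq n\leq N$ and all $|z_{j,k}|\leq1$. In \cite[Theorem 2.13]{roo15} it is shown that $\kappa_1\leq3.57$, $\kappa_2\leq5.53$ and $\kappa_3\leq7.08$, and the general bound given there tends to infinity with $\ell$. Theorem~\ref{th:first} says that $\kappa_1=1+\ee^{-2}$. We now show that the $\kappa_\ell$ are bounded. To do so, we estimate the partial sums in \eqref{eq:G} as a whole rather than term by term.

In the next two lemmas, $C$ and $c$ denote positive absolute constants that may change from line to line. The first lemma adapts a classical estimate of Stein and Wainger \cite{SW70} to complex phases.

\begin{lemma}\label{la:osc}
Let $R$ be a complex polynomial of degree at most $3$ with $\Repart R\leq b$ on $[-\delta,\delta]$. Then
\[
\Big|\pv\int_{-\delta}^\delta\ee^{R(y)}\frac{\dd y}y\Big|\leq C\ee^b.
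\]
\end{lemma}

\begin{proof}
We may take $b=0$, and we use induction on the degree. For constant $R$ the integral vanishes. Otherwise, rescale $y$ so that the leading coefficient has modulus one.

Remove from $\RR$ the intervals $|y-\Repart\zeta|<1$, where $\zeta$ runs over the at most two zeros of $R'$. On the remaining set, $|R'|\geq1$ and $|R''|/|R'|^2\leq\sum_\zeta|y-\zeta|^{-2}$. Writing $\ee^R=(\ee^R)'/R'$ there and integrating by parts, we get $|\int_I\ee^R\dd y|\leq C$ for every interval $I\subseteq[-\delta,\delta]$. A second integration by parts bounds the contribution of $1\leq|y|\leq\delta$.

On $|y|\leq\min\{1,\delta\}$, deleting the leading term of $R$ changes $\ee^R$ by at most $C|y|$ and increases $\Repart R$ by at most one. The induction hypothesis completes the proof.
\end{proof}

\begin{lemma}\label{la:partial}
There is an absolute constant $C_0\geq1$ with the following property. If $w\in\CC^n$ and
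\[
f(t)=\prod_{j=1}^n\big(\wt w+t(w_j-\wt w)\big)=\sum_{m=0}^ng_mt^m,
\]
then $|g_0+\dots+g_\ell|\leq C_0\|w\|^n$ for all $\ell\leq n$.
\end{lemma}

\begin{proof}
Assume that $\|w\|=1$. Put $b=\wt w$, $a_j=w_j-b$, $\sigma^2=\sigma^2(w)=1-|b|^2$ and $v=n|b|^2\sigma^2$. Define
\[
u_j(\zeta)=b+\ee^\zeta a_j,\qquad\Phi(\zeta)=\ee^{-n\sigma^2\zeta}\prod_{j=1}^nu_j(\zeta).
\]
We use the inequality between the arithmetic and geometric means, and $\ee^s\leq1+s+2s^2$ for $|s|\leq2$. For real $x,y$ with $|x|\leq1$, they give
\begin{equation}\label{eq:growth}
|\Phi(x+\ii y)|\leq\big(|b|^2\ee^{-2\sigma^2x}+\sigma^2\ee^{2|b|^2x}\big)^{n/2}\leq\ee^{4vx^2}.
\end{equation}
In particular, $|\Phi(\ii y)|\leq1$ and, by Cauchy's estimate, $|\Phi'(\ii y)|\leq\ee^{4v}$. We have
\[
g_0+\dots+g_\ell=\frac1{2\pi}\int_{-\pi}^\pi f(\ee^{\ii y})\frac{\sin((\ell+\frac12)y)}{\sin(y/2)}\,\dd y,
\]
and $1/\sin(y/2)-2/y$ is bounded on $[-\pi,\pi]$. So it suffices to bound $J_\pi$ uniformly in $\nu\in\RR$, where
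\[
J_\delta=\pv\int_{-\delta}^\delta\Phi(\ii y)\ee^{\ii\nu y}\frac{\dd y}y\qquad(0<\delta\leq\pi).
\]

\emph{Step 1: a crude bound.} Let $M_\delta=\max_{|y|\leq\delta}|\Phi(\ii y)|$. Replace $\Phi(\ii y)$ by $\Phi(0)$ for $|y|\leq\ee^{-4v}$, and take absolute values elsewhere. This gives
\begin{equation}\label{eq:crude}
|J_\delta|\leq C+CvM_\delta.
\end{equation}
We may therefore assume that $v\geq20^4$. From now on, $\delta=v^{-1/4}\leq\frac1{20}$.

\emph{Step 2: the range $|y|\geq\delta$.} We claim that
\begin{equation}\label{eq:L1}
\int_{-\pi}^\pi|\Phi(\ii y)|\,\dd y\leq Cv^{-1/4}.
\end{equation}
This estimate is due to Han and Niles-Weed \cite[proof of Theorem 1.1]{HN26}; we give a variant of their argument. On the imaginary axis, $\sum_j|u_j|^2=n$, and so
\[
|\Phi|\leq\exp\Big(\sum_j(|u_j|-1)\Big)=\exp\Big(-\frac12\sum_j(|u_j|-1)^2\Big).
\]
For each $j$ there are real numbers $\theta_j,\lambda_j$ such that
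\[
(|u_j(\ii y)|-1)^2\geq\tfrac19|b|^2|a_j|^2\big(\cos(y+\theta_j)-\lambda_j\big)^2\qquad(y\in\RR).
\]
For $|a_j|\leq4$, this follows by expanding $|u_j|^2-1$ and using $|u_j|+1\leq6$. For $|a_j|>4$, we have $|u_j|-1\geq|a_j|/2$ and can take $\theta_j=\lambda_j=0$. Jensen's inequality now yields
\[
|\Phi(\ii y)|\leq\sum_j\frac{|a_j|^2}{n\sigma^2}\exp\Big(-\frac v{18}\big(\cos(y+\theta_j)-\lambda_j\big)^2\Big).
\]
In a period, the set where $|\cos y-\lambda|\leq\varepsilon$ has measure at most $C\sqrt\varepsilon$. This proves \eqref{eq:L1}, and hence $|J_\pi-J_\delta|\leq C$. By \eqref{eq:crude}, we may also assume that $M_\delta=|\Phi(\ii y_0)|>1/v$ for some $|y_0|\leq\delta$.

\emph{Step 3: removal of nearby zeros.} Let $T$ be the set of indices $j$ for which $u_j$ has a zero $\zeta_j$ with $|\zeta_j|\leq\frac14$, and let $r=|T|$. For $j\in T$ we have $u_j(\zeta)=b(1-\ee^{\zeta-\zeta_j})$. Consequently
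\[
|a_j|\leq2,\qquad|u_j(\ii y)|\leq|b|/2\quad(|y|\leq\delta),\qquad|u_j(\zeta)|\geq c|b|\quad(|\zeta|=1).
\]
Let $\Psi=\Phi/\prod_{j\in T}u_j$, an entire function, and let $U=\prod_{j\in T}u_j(0)$. On the imaginary axis,
\[
|\Psi|\leq\exp\Big(\frac12\sum_{j\notin T}(|u_j|^2-1)\Big)\leq\ee^{r/2}.
\]
It follows that $1/v<M_\delta\leq(\sqrt\ee/2)^r$, so $r\leq C\log v$. It also follows that, for $|y|\leq\delta$,
\begin{equation}\label{eq:freeze}
|U\Psi(\ii y)|\leq1,\qquad|\Phi(\ii y)-U\Psi(\ii y)|\leq4r(\sqrt\ee/2)^r|y|\leq C|y|.
\end{equation}
If $U=0$, this already bounds $J_\delta$. So let $U\neq0$.

\emph{Step 4: reduction to a cubic phase.} The function $\Psi$ has no zeros in $|\zeta|\leq\frac14$, so $U\Psi=\ee^h$ there with $h$ holomorphic. By \eqref{eq:growth} and the maximum principle, $|b^r\Psi|\leq C^r\ee^{4v}$ on the unit disc. On the other hand, $|b^r\Psi(\ii y_0)|\geq M_\delta>1/v$. Hence
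\[
\Repart\big(h(\zeta)-h(\ii y_0)\big)\leq4v+Cr+\log v\leq Cv\qquad(|\zeta|\leq\tfrac14).
\]
The Borel--Carath\'eodory inequality on the disc $|\zeta-\ii y_0|\leq\frac15$ gives $|h^{(4)}(\ii y)|\leq Cv$ for $|y|\leq\delta$.

Let $R(y)$ be the Taylor polynomial of degree three of $h(\ii y)+\ii\nu y$ at $y=0$. On $[-\delta,\delta]$ the remainder is at most $Cvy^4\leq C$. By \eqref{eq:freeze}, we conclude that $\Repart R\leq C$ and
\[
|\Phi(\ii y)\ee^{\ii\nu y}-\ee^{R(y)}|\leq C|y|+Cvy^4\qquad(|y|\leq\delta).
\]
Since $v\delta^4=1$, Lemma~\ref{la:osc} shows that $|J_\delta|\leq C$.
\end{proof}

For explicit constants we use Landau's theorem \cite{lan13}. If a power series $\sum_mg_mt^m$ is bounded by one in the unit disc, then
\[
|g_0+\dots+g_\ell|\leq L_\ell:=\sum_{m=0}^\ell16^{-m}\binom{2m}m^2.
\]

\begin{theorem}\label{th:higher}
For every $\ell\geq1$, we have $1\leq\kappa_\ell\leq1+\min\{C_0,L_\ell\}$. In particular, the sequence $(\kappa_\ell)$ is bounded, $\kappa_2\leq2.40$ and $\kappa_3\leq2.49$.
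\end{theorem}

\begin{proof}
For the lower bound, take $n=N>\ell$ and let every column consist of the $N$th roots of unity. Then $|p(Z)|=\gamma=1$ and $H_\ell(Z)=0$.

For the upper bound, Theorem~\ref{th:first} allows us to assume that $\ell\geq2$, and we may take $\alpha>0$. In Lemma~\ref{la:schoenberg} we have $\|w\|\leq\|z\|_{(\tau)}$. So for a matrix with identical columns $z$, we have $|p|\leq\|z\|_{(\tau)}^n$, and Lemma~\ref{la:partial} gives $|H_\ell|\leq C_0\|z\|_{(\tau)}^n$. Apply Lemma~\ref{la:banach} with the norm $\|\cdot\|_{(\tau)}$ to the columns of $Z_t$. This gives
\begin{equation}\label{eq:had}
|p(Z_t)|\leq(\beta+\tau\alpha|t|^2)^{n/2},\qquad
|H_\ell(Z_t)|\leq C_0(\beta+\tau\alpha|t|^2)^{n/2}.
\end{equation}
Since $H_\ell(Z_t)=\sum_{m\leq\ell}G_m(Z)t^m$, the first bound and Landau's theorem show that the second also holds with $L_\ell$ in place of $C_0$.

If $n(1-\beta)\geq1$, then $\beta+\tau\alpha|t|^2\leq1$ for $|t|\leq\gamma^{-1/2}$. On this disc, $p(Z_t)-H_\ell(Z_t)$ is bounded by $1+\min\{C_0,L_\ell\}$, and it vanishes to order at least $\ell+1$ at the origin. Schwarz's lemma at $t=1$ gives the assertion.

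If $n(1-\beta)<1$, then $\gamma\geq n\tau\alpha$, and \eqref{eq:had} implies $|p(Z_t)|\leq\exp(\gamma|t|^2/2)$. Cauchy's estimate on $|t|^2=m/\gamma$ gives $|G_m(Z)|\leq(\ee\gamma/m)^{m/2}$. Therefore
\[
|p(Z)-H_\ell(Z)|\leq\gamma^{(\ell+1)/2}\sum_{m\geq3}(\ee/m)^{m/2}\leq2\gamma^{(\ell+1)/2}.
\]
Finally, $L_2=\frac{89}{64}$ and $L_3=\frac{381}{256}$.
\end{proof}

For even $\ell$, the resulting bound of order $(n/N)^{(\ell+1)/2}$ can be improved. For $\ell=2$ and $n/N$ bounded away from one, the better order is implicit in \cite[Corollary 2.12]{roo15}; see \cite{roo16} for further second order bounds depending on the entries.

\begin{theorem}\label{th:order}
Let $\ell\geq1$ and $r=\lfloor\ell/2\rfloor+1$. There are positive constants $C'_\ell$ and $C''_\ell$ such that, for $2r\leq n\leq N$,
\[
C'_\ell\Big(\frac nN\Big)^r\leq\max_{|z_{j,k}|\leq1}|p(Z)-H_\ell(Z)|\leq C''_\ell\Big(\frac nN\Big)^r.
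\]
The upper bound holds for all $n\geq\ell$, and one can take $C''_2=3.68$.
\end{theorem}

\begin{proof}
In this proof, $C$ may depend on $\ell$. For odd $\ell$, the upper bound follows from Theorem~\ref{th:higher}. For $\ell=n$ it is trivial. So let $\ell$ be even and $m=\ell+1\leq n$. Then
\begin{equation}\label{eq:split}
|p(Z)-H_\ell(Z)|\leq|G_m(Z)|+\kappa_m(n/N)^r.
\end{equation}
For any $K\subseteq\set n$ and any map $j:K\to\set N$, the sum of $\operatorname{sgn}\pi$ over the permutations $\pi$ of $K$ with $j\circ\pi=j$ is one if $j$ is injective and zero otherwise. Hence
\begin{equation}\label{eq:cycles}
\Per(A_K)=\sum_\pi\operatorname{sgn}\pi\prod_{V\text{ cycle of }\pi}\ \sum_{j=1}^N\prod_{k\in V}a_{j,k}.
\end{equation}
Only permutations without fixed points contribute. For $|K|=m$, they have $s\leq(m-1)/2$ cycles. Since $|a_{j,k}|\leq2$, the factor belonging to a cycle $V$ has modulus at most $2^{|V|-2}N\sigma_k\sigma_l$ for any two distinct $k,l\in V$. Summed over all $K$, the terms with $s$ cycles therefore have total modulus at most
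\[
CN^sn^{m-2s}\Big(\sum_k\sigma_k\Big)^{2s}\leq CN^sn^m\alpha^s.
\]
Moreover, $(N-m)!/N!\leq CN^{-m}$ and
\[
\prod_{k\notin K}|\wt z_k|\leq\exp\Big(-\frac12\sum_{k\notin K}(1-|\wt z_k|^2)\Big)\leq\ee^{(m-n\alpha)/2}.
\]
So \eqref{eq:G} gives
\[
|G_m(Z)|\leq C\max_{s\leq(m-1)/2}(n/N)^{m-s}(n\alpha)^s\ee^{-n\alpha/2}\leq C(n/N)^r.
\]

For $m=3$ we can be explicit. Put $\rho=\sqrt\beta$, and note that each row of $(a_{j,k})$ has quadratic mean at most $1+\rho$. By \eqref{eq:cycles} and \eqref{eq:maclaurin}, as in \cite[Remark 2.11]{roo15},
\begin{align*}
|G_3(Z)|&\leq2\,\frac{(N-3)!}{N!}\binom n3\sum_{j=1}^N\Big(\frac1n\sum_{k=1}^n|a_{j,k}|^2\Big)^{3/2}\rho^{n-3}\\
&\leq\Big(\frac nN\Big)^2\,\frac n3(1+\rho)(1-\rho^2)\rho^{n-3}.
\end{align*}
For $n=3$, the factor after $(n/N)^2$ is at most $\frac{32}{27}$. For $n\geq4$, it is at most
\[
\frac{2n}3\cdot\frac2{n-1}\Big(1-\frac2{n-1}\Big)^{(n-3)/2}\leq\frac{16}{9\sqrt3}<\frac{32}{27}.
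\]
Since $\frac{32}{27}+2.49<3.68$, \eqref{eq:split} gives the value of $C''_2$.

For the lower bound, let $x\in[0,1]$. Let every column contain each of the numbers $\sqrt{1-x}\pm\ii\sqrt x$ exactly $\lfloor N/2\rfloor$ times, together with one entry $\sqrt{1-x}$ if $N$ is odd. Then $\prod_j(1+a_{j,1}y)=(1+xy^2)^{\lfloor N/2\rfloor}$. So the $G_m(Z)$ with odd $m$ vanish, and those with even $m$ are nonnegative. As $2r>\ell$, we obtain
\begin{equation}\label{eq:lower}
p(Z)-H_\ell(Z)\geq G_{2r}(Z)=\binom n{2r}\binom N{2r}^{-1}\binom{\lfloor N/2\rfloor}r\,x^r(1-x)^{n/2-r}.
\end{equation}
For $x=1/n$, the right-hand side is at least $C'_\ell(n/N)^r$.
\end{proof}

\begin{corollary}\label{cor:small}
Let $c_n=(1-2/n)^{n/2-1}$, so that $c_2=1$ and $c_n\to1/\ee$. For $2\leq n\leq N$,
\[
c_n\frac{n-1}N\leq\Delta(n,N)\leq c_n\frac{n-1}{N-1}+3.68\Big(\frac nN\Big)^2.
\]
In particular, $\Delta(n,N)\sim c_n(n-1)/N$ whenever $n/N\to0$.
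\end{corollary}

\begin{proof}
The lower bound follows from \eqref{eq:lower} with $\ell=r=1$ and $x=2/n$. By \eqref{eq:cycles},
\begin{equation}\label{eq:G2}
G_2(Z)=-\frac1{N(N-1)}\sum_{k<l}\sum_{j=1}^Na_{j,k}a_{j,l}\prod_{i\neq k,l}\wt z_i.
\end{equation}
Thus \eqref{eq:maclaurin} gives $|G_2(Z)|\leq\frac12n\tau(1-\beta)\beta^{n/2-1}\leq c_n\tau$. Now apply Theorem~\ref{th:order} with $\ell=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Given $f=f_1\otimes\dots\otimes f_n\in\mathcal F_n$, consider the random matrix $Z=(f_k(X_j))$. As in \cite{bob05,roo15}, exchangeability and \eqref{eq:G2} give
\[
\int f\,\dd P^{Y_n}=\EE\,p(Z),\qquad\int f\,\dd Q_1=\EE\,q(Z),\qquad\int f\,\dd Q_2=\EE\,H_2(Z).
\]
So \eqref{eq:main1} and \eqref{eq:main2} follow from Theorems~\ref{th:first} and~\ref{th:order}.

Conversely, let a matrix $Z$ with entries in the unit disc be given. Take $S=\set N$, let $Y_N$ be a uniformly distributed permutation, and put $f_k(j)=z_{j,k}$. Then the three integrals equal $p(Z)$, $q(Z)$ and $H_2(Z)$. The assertions on sharpness therefore follow from the same two theorems and Remark~\ref{rem:range}.
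\end{proof}

\end{document}
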